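# The thermal state of bosonic Josephson junctions from a modified Boltzmann weight: a sharp error bound at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in a finite network of coupled wells, described by the Bose-Hubbard Hamiltonian with interaction $U$ and tunneling $J$. We prove that the entire Gibbs state is the Weyl quantization of a classical Boltzmann weight in which each normal mode has its own effective temperature. The trace-norm error is of order $L/N+(LN)^{-1/2}$, where $L=(1+|U|N/J)^{1/2}$. The bound is uniform from zero to infinite temperature, and it tends to zero at large $N$ throughout $0\le U\ll JN$, provided no well is nearly empty. For the asymmetric double well, the density matrix is given in closed form by Bessel functions, and no other choice of effective temperature improves the order of the energy-weighted error. We derive controlled formulas for the population imbalance, its fluctuations, the coherence visibility, and the distillable entanglement between the wells.

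## I. Introduction

Two condensates linked by tunneling form a bosonic Josephson junction (BJJ) [1]. The relative phase and the population imbalance of such a junction fluctuate for both quantum and thermal reasons, and experiments are sensitive enough to use these fluctuations as a thermometer [2,3]. The two ends of the temperature scale are well understood. When $k_BT$ is of order $JN$ and $UN/J$ is fixed, the Gibbs state approaches a classical measure [4,5], and corrections to this limit are known to all orders on finite graphs [6]. When $k_BT$ is of the order of the excitation gap, Bogoliubov theory applies [7]. A trace-norm approximation is also known for the continuum mean-field gas at temperatures comparable to the condensation temperature [8]. Effective potentials [9] and semiclassical thermal Wigner functions [10,11] provide quantum corrections for more general systems. We know of no published error bound for the junction that is uniform in both temperature and interaction.

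Vianello, Ferraretto and Salasnich [12] proposed to connect the two regimes by a single formula. Starting from the quantum phase model of Ref. [2], they average classical observables with the pendulum Boltzmann weight, taken at the effective temperature of a quantum oscillator. Their argument is heuristic and is tested numerically. It concerns two wells, the window $J/N\ll U\ll JN$, and observables with a classical analogue. They also report finite-$N$ discrepancies at low and high temperature, and suggest an extension to three wells.

Here we show that a suitable version of this idea describes the full density matrix, for any fixed number of wells and down to $U=0$, and we determine the order of its error. In Sec. II we define the model and state the main theorem. In Sec. III we specialize to two wells, where we obtain explicit formulas and a matching lower bound. Sec. IV summarizes the results and their limits. The proofs are in Appendices A and B. We set $\hbar=k_B=1$.

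## II. Theory

### A. The model Hamiltonian

We take $N$ bosons on $M\ge2$ sites, with

$$
\hat H=\frac U2\sum_{i,j}u_{ij}\hat n_i\hat n_j+\sum_i\varepsilon_i\hat n_i-J\sum_{i\ne j}t_{ij}\hat a_i^\dagger\hat a_j .\tag{1}
$$

Here $J>0$, the fixed numbers $t_{ij}=t_{ji}\ge0$ define a connected graph, and $u$ is real symmetric with $|u_{ij}|\le1$. Contact interactions correspond to $u_{ij}=\delta_{ij}$, up to a constant in $\hat H$. The Gibbs state is $\hat\rho=e^{-\beta\hat H}/Z$, with $\beta=1/T$, and the ground-state energy is $E_0$.

### B. Number-phase representation

Let $d=M-1$, $\nu_i=n_i+\frac12$ and $R=\sum_i\nu_i=N+M/2$. We use the first $d$ occupations and phases as coordinates, with $\theta_M=0$. A function $a(\nu,\theta)$ defines a matrix in the Fock basis by the midpoint (Weyl) rule

$$
\mathrm{Op}(a)_{nn'}=\int_{[-\pi,\pi]^d}\frac{d\theta}{(2\pi)^d}\,a\Big(\frac{\nu+\nu'}2,\theta\Big)e^{-i(n-n')\cdot\theta}.\tag{2}
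$$

Comparing matrix elements shows that $\hat H=\mathrm{Op}(h)$ exactly, where

$$
h=\frac U2\sum_{i,j}u_{ij}n_in_j+\sum_i\varepsilon_in_i-J\sum_{i\ne j}t_{ij}\sqrt{\nu_i\nu_j}\cos(\theta_i-\theta_j).\tag{3}
$$

The half-integer shift is familiar from discrete WKB theory [13]. We define

$$
L=\sqrt{1+\frac{|U|R}J},\qquad \eta=\frac LR,\qquad \delta=\eta+\frac{\sqrt\eta}L .\tag{4}
$$

The parameter $\eta$ acts as Planck's constant, and $\delta$ is small precisely when $N\gg1$ and $|U|\ll JN$.

Let $\nu^*$ minimize $h(\nu,0)$ on the simplex $\nu_i\ge0$, $\sum_i\nu_i=R$, with minimum $h_*$. We assume that, for a fixed $\kappa>0$,

$$
\nu_i^*\ge\kappa R,\qquad h(\nu,0)-h_*\ge\kappa\,\frac{JL^2}R\,|\nu-\nu^*|^2 .\tag{5}
$$

The first condition says that no well is nearly empty. For $U\ge0$ and a fixed positive definite $u$, it implies the second, possibly with a smaller $\kappa$. To see this, put $\psi_i=\sqrt{\nu_i/R}$. The hopping energy exceeds its tangent plane at $\nu^*$ by

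$$
\frac{JR}2\sum_{i\ne j}t_{ij}\psi_i^*\psi_j^*\Big(\frac{\psi_i}{\psi_i^*}-\frac{\psi_j}{\psi_j^*}\Big)^2 .
$$

The graph is connected and $\psi,\psi^*$ are nonnegative unit vectors, so this is at least $cJR|\psi-\psi^*|^2\ge c'J|\nu-\nu^*|^2/R$. The interaction adds at least $cU|\nu-\nu^*|^2$.

### C. Semiclassical approximation

The quadratic part of $h-h_*$ at $(\nu^*,0)$ is a sum of normal-mode energies $\mathcal E_j(\nu-\nu^*,\theta)$, with frequencies $\omega_1\ge\dots\ge\omega_d$. Each $\mathcal E_j$ is $\omega_j/2$ times the sum of the squares of two conjugate variables, one linear in $\nu-\nu^*$ and the other linear in $\theta$. We give each mode the inverse temperature that appears in the Wigner function of a thermal oscillator [14],

$$
\beta_j=\frac2{\omega_j}\tanh\frac{\beta\omega_j}2,\qquad \beta_{\rm eff}=\frac1{T_{\rm eff}}=\beta_1 ,\tag{6}
$$

and we set

$$
\Phi=\beta_1(h-h_*)+\sum_j(\beta_j-\beta_1)\,\mathcal E_j(\nu-\nu^*,\sin\theta),\qquad
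\hat\sigma=\frac{\mathrm{Op}(e^{-\Phi})}{\mathrm{Tr}\,\mathrm{Op}(e^{-\Phi})}.\tag{7}
$$

The sine acts on each component and makes $\Phi$ periodic. The matrix $\hat\sigma$ is real symmetric with unit trace. We do not claim that it is positive.

To control unbounded observables we use the weight $\hat W=1+\beta_{\rm eff}(\hat H-E_0)$.

**Theorem 1.** *There are constants $\delta_0>0$ and $C_q$, depending only on $M$, $t$, $\kappa$ and (for $C_q$) on $q$, with the following property. If (5) holds and $\delta\le\delta_0$, then for all $0\le T\le\infty$ and $q=0,1,2,\dots$,*

$$
\big\|\hat W^q(\hat\rho-\hat\sigma)\big\|_1\le C_q\,\delta .\tag{8}
$$

*Moreover, for $T>0$,*

$$
\ln Z=-\beta h_*-\sum_j\ln\cosh\frac{\beta\omega_j}2+\ln\mathrm{Tr}\,\mathrm{Op}(e^{-\Phi})+O\big(\delta(1+\beta\omega_1)\big).\tag{9}
$$

The case $q=0$ controls the probabilities of every measurement. For $q=1$, note that $\hat W^{1/2}(\hat\rho-\hat\sigma)\hat W^{1/2}$ is Hermitian and similar to $\hat W(\hat\rho-\hat\sigma)$. The sum of the moduli of the eigenvalues of a matrix never exceeds its trace norm. Hence

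$$
|\mathrm{Tr}\,\hat Q(\hat\rho-\hat\sigma)|\le C_1\delta\qquad\text{whenever }-\hat W\le\hat Q\le\hat W .\tag{10}
$$

## III. Thermal state of the BJJ

For two wells, put $k=(n_L-n_R)/2$, $R=N+1$ and $z=2k/R$, and let $\varepsilon$ be the energy asymmetry. Up to a constant,

$$
h=Uk^2+\varepsilon k-JR\sqrt{1-z^2}\cos\theta .
$$

The equilibrium imbalance $z_0$ and the frequency are determined by

$$
URz_0+\varepsilon+\frac{2Jz_0}{\sqrt{1-z_0^2}}=0,\qquad
\omega^2=2UJR\sqrt{1-z_0^2}+\frac{4J^2}{1-z_0^2}.\tag{11}
$$

Since $\partial_k^2h(k,0)\ge2U+4J/R$, condition (5) holds whenever $|z_0|\le1-\kappa'$ and $UR\ge-2J(1-\kappa')$ for a fixed $\kappa'>0$. This includes attractive interactions short of the quantum phase transition. Throughout this section we assume (5) and take $\delta$ sufficiently small.

### A. Spectral decomposition

With one mode, $\Phi=\beta_{\rm eff}(h-h_*)$, and the integral (2) gives

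$$
\sigma_{kk'}=\frac{e^{-\beta_{\rm eff}(U\bar k^2+\varepsilon\bar k)}}{Z_\sigma}\,I_{k-k'}(\xi_{\bar k}),\qquad
\xi_k=\beta_{\rm eff}J\sqrt{R^2-4k^2}.\tag{12}
$$

Here $\bar k=(k+k')/2$, $I_l$ is a modified Bessel function, and $Z_\sigma$ normalizes the trace. The diagonal entries $P_k=\sigma_{kk}$ form a probability distribution on $k=-N/2,\dots,N/2$.

Equation (12) differs from the prescription of Ref. [12] by retaining the square root, the shift $N\to N+1$ and the discreteness of $k$, and by using the frequency (11). It is exact at $T=\infty$, where that prescription has a relative error $2/(N+2)$ in $\langle\hat k^2\rangle$.

Ref. [12] adjusts the effective temperature through a quantum correction to the frequency. No such adjustment can improve the order of the bound (8).

**Theorem 2.** *Let $T=0$, and let $\hat\sigma'$ be given by (12) with $\beta_{\rm eff}$ replaced by any value within a fixed factor of $2/\omega$. Then*

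$$
\big\|\hat W(\hat\rho-\hat\sigma')\big\|_1\ge c\Big(\eta+|z_0|\frac{\sqrt\eta}L\Big),\tag{13}
$$

*where $c>0$ depends only on $\kappa$ and on that factor.*

For an asymmetric junction with $|z_0|$ bounded away from zero, the uniform weighted error is therefore exactly of order $\delta$, over the whole interaction range.

### B. Population imbalance and coherence visibility

Let $\Theta=T_{\rm eff}/JR$ and $\Delta=R\min(1,\sqrt\Theta/L)$. In Appendix B we deduce from (10) that, at every temperature,

$$
\langle\hat k\rangle=\sum_kkP_k+O(\delta\Delta),\qquad
\mathrm{Var}\,\hat k=\big[1+O(\delta)\big]\,\mathrm{Var}_P\,k ,\tag{14}
$$

and that $\mathrm{Var}_P\,k$ is of order $\Delta^2$. The visibility $\alpha=\langle\hat a_L^\dagger\hat a_R+\hat a_R^\dagger\hat a_L\rangle/N$ satisfies

$$
\alpha=\frac1{NZ_\sigma}\sum_{\bar k}\sqrt{R^2-4\bar k^2}\;e^{-\beta_{\rm eff}(U\bar k^2+\varepsilon\bar k)}I_1(\xi_{\bar k})
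+O\Big(\delta\min\Big\{1,\ \Theta+\frac{|z_0|\sqrt\Theta}L\Big\}\Big),\tag{15}
$$

where $\bar k$ runs over the $N$ midpoints between consecutive values of $k$.

At $T=\varepsilon=0$, Eq. (15) yields the Bogoliubov depletion with a controlled remainder,

$$
1-\alpha=\frac1N\Big(\frac\omega{4J}-1+\frac J\omega\Big)+O(\delta\eta).\tag{16}
$$

For $U\gg J/N$, the formula of Ref. [12] gives instead $1-\alpha=\omega/(4JN)+O(\eta^2+1/NL)$. In the range $J/N\ll U\ll J$ it therefore underestimates the visibility by $[1+o(1)]/N$, whereas the error of (15) is $o(1/N)$.

### C. Entanglement between the wells

The entropy $S_E$ of one well, studied in Ref. [12], includes classical number fluctuations at $T>0$ and is then no longer a measure of entanglement. We consider the distillable entanglement $E_D$ between the two modes, with no superselection rule imposed on local operations.

Because $N$ is fixed, $\hat\rho$ is maximally correlated, and

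$$
E_D=S_E-S(\hat\rho).
$$

The lower bound is the hashing inequality [15]. The upper bound holds because $E_D$ does not exceed the relative entropy to any separable state [16], here the diagonal part of $\hat\rho$.

With $\tau=\tanh(\beta\omega/2)$, we show in Appendix B that, uniformly in $T$,

$$
E_D=\sum_kP_k\Big[\xi_k\frac{I_1(\xi_k)}{I_0(\xi_k)}-\ln I_0(\xi_k)\Big]+F+O(\delta\ln N),\tag{17}
$$

$$
F=1-\ln(1+\tau)-\frac{\beta\omega}2\,\frac{1-\tau}\tau .\tag{18}
$$

The term $F$ equals $1-\ln2$ at $T=0$ and vanishes for $T\gg\omega$. For $\omega\ll T\ll JN$ and $\delta\ln N\ll1$, the large-argument form of the Bessel functions gives

$$
E_D\simeq\frac12\ln\frac{2\pi JN\sqrt{1-z_0^2}}{e\,T}.\tag{19}
$$

In this range the entanglement decreases as $-\frac12\ln T$, although $S_E$ increases. It depends on the interaction only through $z_0$.

## IV. Summary and conclusion

A Boltzmann weight with one effective temperature per mode determines the Gibbs state of a finite Bose-Hubbard network up to an error $O(\delta)$ at all temperatures. This turns the approximation of Ref. [12] into a theorem and extends it to weak interactions, to three or more wells, to nonlocal interactions, and to observables without a classical analogue. For two wells the state is explicit, the order of the weighted error is optimal, and the distillable entanglement follows in closed form.

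We have not evaluated the constants, which may grow with the number of wells. The theorem does not cover the Mott regime $U\gtrsim JN$, nearly empty wells, the attractive critical point, or the cat regime with two degenerate minima.

## Appendix A: Validity of the semiclassical approximation

We show that the modified weight nearly solves the Bloch equation and then apply Duhamel's formula. The parametrix strategy and the Moyal expansion are standard [14,17]. The work lies in making them uniform in $T$ and $L$ despite the square-root singularities of $h$.

Constants in $O(\cdot)$ and $\asymp$ depend only on $M$, $t$, $\kappa$ and the orders of powers and derivatives. We omit hats.

### 1. Scaled variables

Set

$$
y=\eta(\nu-\nu^*),\quad x=(y,\theta),\quad g=\frac{h-h_*}{JR},\quad s=JR\beta,\quad b_j=JR\beta_j,\quad b=b_1,\quad \lambda=\eta b ,
$$

keeping the first $d$ components of $y$. With $p=\nu/R$ we have $p_i=p_i^*+y_i/L$ for $i\le d$, and $g=\sum_mg_m(y)e^{im\cdot\theta}$. The nonzero $m$ are the hops from $j$ to $i$, with $g_m=-t_{ij}\sqrt{p_ip_j}$. The term $g_0=v(y)$ is a quadratic polynomial with bounded coefficients: the leading ones are bounded because $|U|R\le JL^2$, and the others are fixed by $g(0)=0$ and $\nabla g(0)=0$.

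Choose $r_0<1$ so that $|y|\le3r_0L$ implies $p_i\ge\kappa/2$ for all $i$. We use three properties.

(i) $g\asymp|x|^2$ for $|\theta_i|\le\pi$. Indeed, $g(y,0)\ge\kappa|y|^2$ by (5). For $|y|\le r_0L$, connectedness gives $g-g(y,0)\ge c|\theta|^2$, and otherwise $|y|\ge c|\theta|$. The upper bound follows from Taylor's formula near $0$ and from $g\le C(1+|y|^2)$.

(ii) For $|y|\le3r_0$, all derivatives of $g$ are bounded. The third derivatives at $0$ are $O(1/L)$, because $v$ is quadratic, each $y$ derivative of a hopping term gives a factor $1/L$, and $g$ is even in $\theta$.

(iii) For $m\ne0$ and $y,y'$ in the simplex,

$$
|g_m(y')-g_m(y)|\le C\Big(1+\frac{|y'-y|}\eta\Big)\vartheta(y),\qquad \vartheta(y)=\eta+R^{-1/2}\,\mathbf 1_{|y|\ge r_0L}.
$$

This follows from $|\sqrt{p'}-\sqrt p|\le\min(|p'-p|/\sqrt p,\ |p'-p|^{1/2})$.

Write $\omega_j=JR\eta\varpi_j$ and $\tau_j=\tanh(s\eta\varpi_j/2)$. By (i), $\varpi_j\asymp1$. Since $b_j=2\tau_j/(\eta\varpi_j)$,

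$$
b_j\asymp\min(s,1/\eta),\quad \tau_j\asymp\lambda\le C,\quad \partial_sb_j=1-\tau_j^2,\quad 0\le b_j-b\le C\lambda^2b .
$$

Thus $\Phi=bg+\zeta\asymp b|x|^2$, where $\zeta\ge0$ is the sum in (7). Define

$$
w=e^{-\Phi}\prod_j(1+\tau_j),\qquad X=\mathrm{Op}(w),\qquad G=\mathrm{Op}(g)-e_h,\qquad e_h=\frac\eta2\sum_j\varpi_j .
$$

Then $X(0)=1$, and Gaussian upper and lower bounds give

$$
\mathrm{Tr}X\asymp\mathcal V(s):=\eta^{-d}(1+b)^{-d/2}\min(L,b^{-1/2})^d .
$$

We have $\mathcal V(s')\asymp\mathcal V(s)$ for $s/4\le s'\le s$, and $\mathcal V\asymp1$ for $s\ge1/\eta$.

For a pair $n,n'$, let $y$ denote the midpoint $(y_n+y_{n'})/2$ and let $l=n-n'$. Write the integral (2) as $\tilde a(y,l)$. Matrix multiplication gives the exact identity

$$
[\mathrm{Op}(g)\mathrm{Op}(a)]_{nn'}=\sum_mg_m\Big(y+\frac{\eta(l-m)}2\Big)\,\tilde a\Big(y-\frac{\eta m}2,\,l-m\Big).\tag{A1}
$$

There is no boundary term. If $n-m$ has a negative occupation, both arguments still lie in the closed simplex and the factor $g_m$ vanishes.

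### 2. Two classes of matrices

We use the following terms for families of matrices, with bounds uniform in all parameters.

- For $b\ge1$, $K$ is *inner* if $K=\mathrm{Op}(a)$ with $a(x)=a_0(\sqrt b\,x)$, where $a_0$ ranges over a bounded set of Schwartz functions on $\mathbb R^{2d}$ and the $\theta$ integral extends over $\mathbb R^d$. Equivalently, $K_{nn'}=b^{-d/2}K_0(\sqrt b\,y,\,l/\sqrt b)$ with $K_0$ in a bounded set of Schwartz functions.
- $K$ is *outer* if $|K_{nn'}|\le C_q[(1+b)(1+b|y|^2)(1+|l|)]^{-q}$ for every $q$.
- $K$ is *admissible* if it is a sum of an inner and an outer matrix. For $b<1$ only the outer part is allowed.

Let $\bar g$ be $g$ times a smooth cutoff that equals one for $|y|\le2r_0$ and vanishes for $|y|\ge3r_0$. Put

$$
\{g,a\}_r=(\partial_\theta^{g}\cdot\partial_y^{a}-\partial_y^{g}\cdot\partial_\theta^{a})^r\,ga ,
$$

where the superscripts indicate the factor being differentiated. For inner $\mathrm{Op}(a)$ and any $q$,

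$$
\mathrm{Op}(g)\mathrm{Op}(a)=\sum_{r<q}\frac{(i\eta/2)^r}{r!}\mathrm{Op}(\{\bar g,a\}_r)+(\eta\sqrt b)^qK_{\rm in}+K_{\rm out},\tag{A2}
$$

with $K_{\rm in}$ inner and $K_{\rm out}$ outer. If $a$ is supported in $|y|\le r_0$, then $K_{\rm out}$ is outer even after division by any fixed power of $\eta$.

To prove this, first replace $g$ by $\bar g$ in (A1). Only rows with $|y_n|\ge3r_0/2$ change. In these rows,

$$
\Xi:=1+\sqrt b|y|+|l|/\sqrt b\ge c\sqrt b\,|y_n|\ge c'\sqrt b ,
$$

because $\lambda\le C$. Thus $\Xi^2$ dominates $1+b$, $1+b|y|^2$, $1+|l|$ and $1+|y_n|^2$, and the rapid decay in $\Xi$ makes the change outer. The support condition forces $|l|\ge c/\eta$, hence $\Xi\ge c\eta^{-1/2}$, which supplies the extra powers of $\eta$.

Now apply Taylor's formula in $\eta$ at fixed $y,l$. Each derivative acts as $(l-m)\cdot\partial_y/2$ on $\bar g_m$ or as $-m\cdot\partial_y/2$ on $\tilde a$. This produces the brackets in (A2). Each such operation costs a factor $\sqrt b$ in the Schwartz bounds, and all shifts of $\tilde a$ are bounded in the variables $(\sqrt b\,y,\,l/\sqrt b)$. The integral remainder therefore has the stated form.

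**Lemma 1.** *If $K$ is admissible, then $\|K\|\le C$, $\|K\|_1\le C\mathcal V$, and $bGK$ is admissible.*

*Proof.* The absolute row and column sums are bounded, which gives the operator norm. For outer $K$, we have $\|K\|_1\le\sum_{nn'}|K_{nn'}|\le C\mathcal V$.

For inner $K$, divide the space of $(n,n')/\sqrt b$ into unit cubes. Since $\lambda\le C$, the function $b^{d/2}K_{nn'}$ and all its derivatives in these variables are $O(\Xi^{-q})$. Multiply by a cutoff on a slightly larger cube and expand in a Fourier series. The coefficients have absolute sum $O(\Xi^{-q})$, and each Fourier mode, restricted to the cube, is a rank-one matrix of trace norm $O(b^{d/2})$. Summing over cubes gives $\|K\|_1\le C\lambda^{-d}\asymp\mathcal V$.

Multiplication by $bG$ preserves outer matrices, since $G$ has finite range and its entries in row $n$ are $O(1+|y_n|^2)$. For inner matrices use (A2) with $q=2$. Because $\bar g$ vanishes to second order at $0$, the symbols $b\bar ga$ and $b\eta\{\bar g,a\}_1$ are of inner type. Finally, $b(\eta\sqrt b)^2=\lambda^2$ and $be_h$ are bounded. ∎

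### 3. The Bloch equation

**Lemma 2.** *$X$ is admissible, and*

$$
\partial_sX+GX=\delta f(s)K(s),\qquad f=\eta+\frac1{(1+b)^2}+\frac{L^2}{(1+bL^2)^2},\tag{A3}
$$

*with $K(s)$ admissible.*

*Proof.* Fix $s$. If $b\ge1$, let $\chi(x)$ be a fixed smooth cutoff equal to one for $|x|\le r_0/2$ and zero for $|x|\ge r_0$. If $b<1$, put $\chi=0$. We treat $(1-\chi)w$ and $\chi w$ separately, using

$$
(\partial_s+g-e_h)w=w\Big[\tau_1^2g-\partial_s\zeta-\frac\eta2\sum_j\varpi_j\tau_j\Big].\tag{A4}
$$

*Outer part.* Let $a=(1-\chi)w$. All $\theta$ derivatives of $\Phi$ are $O(b)$. Hence $a$ and its $\theta$ derivatives are $O(e^{-cb(1+|y|^2)})$, and for $b<1$ the derivatives carry an extra factor $b$. Integration by parts shows that $\mathrm{Op}(a)$ is outer.

The bracket in (A4) and its $\theta$ derivatives are $O(\lambda^2(1+|y|^2)+\eta\lambda)$, so it contributes $\eta^2$ times an outer matrix. It remains to estimate $\mathrm{Op}(g)\mathrm{Op}(a)-\mathrm{Op}(ga)$ from (A1).

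The term $m=0$ is

$$
[v(y+\eta l/2)-v(y)]\,\tilde a(y,l)=O\big(\eta|l|(1+|y|+|l|)\big)\,\tilde a(y,l).
$$

This is $\eta$ times an outer matrix. For $b<1$, the factor $|y|$ is absorbed by the extra factor $b$ in $\tilde a(y,l)$ for $l\ne0$.

For $m\ne0$, the shift of $g_m$ costs $C(1+|l|)\vartheta(y)$ by (iii). The shift of $a$ changes $\Phi$ and its $\theta$ derivatives by $O(b\vartheta+b\eta|y|)$, and changes $\chi$ by $O(\eta)$. These terms are therefore $\vartheta(y)$ times outer entries. Now use $\eta\le\delta$, $R^{-1/2}\le\delta L^2$ and

$$
\mathbf 1_{|y|\ge r_0L}\le C\,\frac{(1+b|y|^2)^2}{(1+bL^2)^2}.
$$

Since outer matrices absorb powers of $1+b$ and $1+b|y|^2$, this part has the form (A3).

*Inner part.* Let $b\ge1$. By (i) and (ii), $\mathrm{Op}(\chi w)$ is inner. Apply (A2) with $q=4$. The remainders have prefactor at most $\eta^4b^2\le C\delta\eta$. Terms in which $\chi$ is differentiated contain a factor $\eta$ and are supported in $|x|\ge r_0/2$, so they are $\eta b^{-2}$ times inner matrices.

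The other terms add up to $b^{-1}\mathrm{Op}(\chi w\mathcal P)$. With $\gamma=bg$, and with brackets taken in the variables $x'=\sqrt b\,x$,

$$
\mathcal P=\tau_1^2\gamma-b\,\partial_s\zeta-\frac\lambda2\sum_j\varpi_j\tau_j-\frac{i\lambda}2\{\gamma,\zeta\}_1+\sum_{r=2,3}\frac{(i\lambda/2)^r}{r!}e^{\Phi}\{\gamma,e^{-\Phi}\}_r .\tag{A5}
$$

Here $\partial_s$ is taken at fixed $x$.

Suppose first that $\gamma$ and $\zeta$ are replaced by their quadratic parts $\gamma_2=\sum_j\gamma^{(j)}$ and $\zeta_2=\sum_j(b_j/b-1)\gamma^{(j)}$, where $\gamma^{(j)}=\beta_1\mathcal E_j$. The first two terms of (A5) then give $\sum_j\tau_j^2\gamma^{(j)}$. The term $r=2$ gives $\sum_j(\lambda\varpi_j\tau_j/2-\tau_j^2\gamma^{(j)})$, and the odd brackets vanish. Thus $\mathcal P=0$ in the harmonic case.

Write $\mathcal O(\epsilon)$ for a function that, together with each $x'$ derivative, is bounded on the support of $\chi$ by $\epsilon$ times a polynomial in $|x'|$. By (ii),

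$$
\gamma-\gamma_2=\mathcal O(\mu),\qquad \mu=\frac1b+\frac1{L\sqrt b}.
$$

Also $\zeta_2=\mathcal O(\lambda^2)$, while $\zeta-\zeta_2$ and $b\,\partial_s(\zeta-\zeta_2)$ are $\mathcal O(\lambda^2/b)$. Every term of (A5) therefore differs from its harmonic value by $\mathcal O(\lambda^2\mu)$. The resulting prefactor is

$$
\frac{\lambda^2\mu}b=\eta^2\Big(1+\frac{\sqrt b}L\Big)\le C\eta\delta .
$$

This proves (A3). ∎

### 4. Proof of Theorem 1

The function $f$ satisfies $\int_0^sf\le C(1+\eta s)$, and $f\le C\eta$ for $s\ge1/\eta$. Put $s_1=C_*/\eta$, with a fixed $C_*\ge1$ so large that $\prod_j(1-e^{-C_*\varpi_j})^{-1}\le6/5$. The threshold $\delta_0$ is chosen after $C_*$.

*Step 1: $s\le s_1$.* Duhamel's formula reads

$$
X(s)-e^{-sG}=\delta\int_0^se^{-(s-s')G}f(s')K(s')\,ds'.\tag{A6}
$$

The finite number $A=\sup_{s\le s_1}\|e^{-sG}\|$ obeys $A\le C+C\delta A$, so $A\le C$. The lowest eigenvalue $e_0$ of $G$ is therefore at least $-C\eta$.

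As $s\to\infty$ we have $\partial_sX\to0$, so (A3) gives $\|GX(\infty)\|_1\le C\delta\eta$. Since $\mathrm{Tr}X(\infty)\asymp1$,

$$
G\text{ has an eigenvalue of modulus at most }C\delta\eta .\tag{A7}
$$

In particular $|e_0|\le C\eta$, and by Lemma 1 the weight $W=1+b(G-e_0)$ preserves admissibility.

Let $\mathcal Z(s)=\mathrm{Tr}\,e^{-sG}$ and $B=\sup_{s\le s_1}\mathcal Z/\mathcal V$. Split (A6) at $s'=s/2$.

- For $s'\le s/2$, use $\|K\|\le C$ and $\|W^qe^{-(s-s')G}\|_1\le C_q\mathcal Z(s/4)$. The latter follows from the spectral theorem, because $b\le s$.
- For $s'\ge s/2$, commute $W^q$ through the bounded semigroup and use $\|W^qK(s')\|_1\le C_q\mathcal V(s)$.

This gives $\|W^q(X-e^{-sG})\|_1\le C_q\delta(1+B)\mathcal V$. Taking $q=0$ yields $B\le C+C\delta(1+B)$, so $B\le C$. Hence

$$
\|W^q(X-e^{-sG})\|_1\le C_q\delta\,\mathcal V\qquad(s\le s_1).\tag{A8}
$$

*Step 2: the spectral gap.* At $s=s_1$, both $\mu$ and the mesh $\eta\sqrt b$ tend to zero with $\delta$. The sum defining $\mathrm{Tr}X$ thus approaches a Gaussian integral:

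$$
\mathrm{Tr}X(s_1)=\prod_j\frac{1+\tau_j}{2\tau_j}+o(1)=\prod_j(1-e^{-C_*\varpi_j})^{-1}+o(1).
$$

By (A8), $\mathcal Z(s_1)\le5/4$ for small $\delta_0$. The eigenvalue in (A7) contributes at least $3/4$, so every other eigenvalue is at least $(\ln2)/s_1$. Therefore $e_0=O(\delta\eta)$ is simple and is separated from the rest of the spectrum by a gap of at least $c\eta$.

*Step 3: $s\ge s_1$.* Let $G_0=G-e_0$, let $\Pi$ project on the ground state, and put $\Pi^\perp=1-\Pi$ and $Y=X-e^{-sG_0}$. Now $b\asymp1/\eta$ and $\mathcal V\asymp1$. By (A3) and Step 2, $\partial_sY+G_0Y$ is $\delta\eta$ times an admissible matrix. By (A8), $\|W^qY(s_1)\|_1\le C_q\delta$.

Duhamel's formula from $s_1$, together with the gap, gives

$$
\|W^q\Pi^\perp Y\|_1\le C_q\delta,\qquad |\varrho|\le C\delta(1+\eta s),\qquad \varrho:=\mathrm{Tr}\,\Pi Y .
$$

Since $Y$ is Hermitian, also $\|\Pi Y\Pi^\perp\|_1\le C\delta$. Thus $Y=\varrho\Pi+O(\delta)$ in each weighted norm. The gap also gives $\|W^q(e^{-sG_0}-\Pi)\|_1\le C_qe^{-c\eta s}$, which compensates the growth of $\varrho$. Hence

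$$
\|W^q(X-(1+\varrho)e^{-sG_0})\|_1\le C_q\delta .\tag{A9}
$$

In both (A8) and (A9), $X$ is close to a scalar multiple of $\rho$. Since $\mathrm{Tr}X\asymp\mathcal V$ and $\|W^qX\|_1\le C_q\mathcal V$, normalization proves (8). The case $T=0$ follows by taking the limit.

Taking traces, and using $e_0=O(\delta\eta)$ and the bound on $\varrho$, gives $\ln\mathcal Z=\ln\mathrm{Tr}X+O(\delta(1+\eta s))$. This is (9), because $e^{-se_h}\prod_j(1+\tau_j)=\prod_j\mathrm{sech}(\beta\omega_j/2)$. ∎

## Appendix B: Derivations for two wells

Here $d=1$, $\zeta=0$, $b=1/\Theta$ and $z=z_0+2y/L$. We write $g=v(y)-\varphi(y)\cos\theta$, with $\varphi=\sqrt{1-z^2}$.

### 1. Imbalance and visibility

The off-diagonal entries of $\mathrm{Op}(g)$ are nonpositive. Thus $\mathrm{Op}(g)=V+D$, where $V$ is the diagonal matrix of row sums and $D\ge0$ is a weighted graph Laplacian. By (i) and (iii),

$$
V_n=g(y_n,0)+O(\vartheta(y_n))\ge cy_n^2-C\eta .
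$$

Consequently $by^2+bD\le CW$, with $y$ regarded as a diagonal operator.

Since $k-Rz_0/2=y/\eta$ and $|k|\le R$, both $|k-Rz_0/2|/\Delta$ and its square are bounded by $CW$. The Gaussian bounds on $w$ give $P_k\le C/\Delta$ and $\mathrm{Var}_P\,k\asymp\Delta^2$. Equation (10) now yields (14).

In the same way, $(a_L^\dagger a_R+a_R^\dagger a_L)/R=V'-D$, where $V'$ is diagonal and

$$
V'_n=\varphi(0)+O(\eta+y_n^2+|z_0||y_n|/L).
$$

After subtracting $\varphi(0)$, this operator is bounded above and below by $\pm C(1/b+|z_0|/L\sqrt b)\,W$. It is also bounded in norm. This proves (15).

For $b\ge1$, sums over $k$ or $\bar k$ of inner symbols can be replaced by integrals. By Poisson summation, the relative error is smaller than any power of $\eta\sqrt b\le Cb^{-1/2}$. Outer contributions are smaller than any power of $1/b$.

At $T=\varepsilon=0$, Laplace's method then evaluates the main term of (15) as $(R/N)[1-\langle\theta^2\rangle/2-\langle z^2\rangle/2+O(\eta^2)]$. The Gaussian variances are $\langle\theta^2\rangle=\omega/2JR$ and $\langle z^2\rangle=2J/R\omega$, which gives (16).

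### 2. Entanglement

Let $Z_w=\mathrm{Tr}\,\mathrm{Op}(e^{-bg})$, and let $\langle\cdot\rangle_w$ denote the average over $k$ and $\theta$ with weight $e^{-bg}$. The replacement of sums by integrals and $\gamma-\gamma_2=\mathcal O(\mu)$ give

$$
Z_w=\frac{1+O(\mu)}{2\tau},\qquad \langle bg\rangle_w=1+O(\mu)\qquad(b\ge1).\tag{B1}
$$

For $b<1$ we have $\langle bg\rangle_w=O(1)$.

The exact entropy is $S=\ln\mathcal Z+s\,\mathrm{Tr}\,\rho G$. Equation (10) gives $\mathrm{Tr}\,G(\rho-\sigma)=O(\delta/b)$, and the trace of (A3) gives $\mathrm{Tr}\,\sigma G=-\partial_s\ln\mathrm{Tr}X+O(\delta f)$. Both $s/b$ and $sf$ are $O(1+\eta s)$. With $\mathsf u=\beta\omega/2$, we obtain $S=S_{\rm eff}+O(\delta(1+\mathsf u))$, where

$$
S_{\rm eff}=(1-s\partial_s)\ln\mathrm{Tr}X=\ln[(1+\tau)Z_w]-\mathsf u(1-\tau)+\frac{\mathsf u(1-\tau^2)}\tau\langle bg\rangle_w .
$$

For $\mathsf u\le\ln N$ the error is $O(\delta\ln N)$. For $\mathsf u\ge\ln N$, Eq. (B1) gives $S_{\rm eff}=O(\delta)$. The exact entropy is nonnegative and decreases with $\beta$, so it is then at most its value at $\mathsf u=\ln N$, which is $O(\delta\ln N)$. Hence $S=S_{\rm eff}+O(\delta\ln N)$ at all temperatures.

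Next, $1-\mathsf u(1-\tau^2)/\tau=O(\lambda^2)$. We have $\lambda^2\mu=O(\delta)$ for $b\ge1$, and $\lambda^2\le\eta^2$ for $b<1$. Therefore

$$
S=\ln Z_w+\langle bg\rangle_w-F+O(\delta\ln N).\tag{B2}
$$

The entropy $S_E$ is the Shannon entropy of $\rho_{kk}$, and $\sum_k|\rho_{kk}-P_k|\le C\delta$. Fannes' inequality [18] bounds the difference of the two entropies by $C\delta[\ln(N+1)+\ln(1/\delta)]$. Since $\delta\ge1/R$,

$$
S_E=\ln Z_w+\langle bv\rangle_w-\sum_kP_k\ln I_0(\xi_k)+O(\delta\ln N).
$$

Subtracting (B2) and using $\langle bv-bg\rangle_w=\sum_kP_k\,\xi_kI_1(\xi_k)/I_0(\xi_k)$ proves (17).

### 3. Proof of Theorem 2

Now let $b\asymp1/\eta$ be the scaled inverse temperature used in $\sigma'$, and let $\gamma=bg$. Since $\rho$ commutes with $W$ and $\sigma'-\rho$ is Hermitian,

$$
2\|W(\sigma'-\rho)\|_1\ge\|[W,\sigma']\|_1\ge c\,\big\|b[G,\mathrm{Op}(e^{-\gamma})]\big\|_2 ,\tag{B3}
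$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

All outer contributions, and all terms containing derivatives of $\chi$, are smaller than any power of $\eta$. Apply (A2) with $q=5$ and subtract its adjoint. The even orders cancel, and the first order vanishes because $e^{-\gamma}$ is a function of $g$. In trace norm,

$$
b[G,\mathrm{Op}(e^{-\gamma})]=-\frac{i\lambda^3}{24}\mathrm{Op}\big(\chi\{\gamma,e^{-\gamma}\}_3\big)+O(\eta^{3/2}).\tag{B4}
$$

For any $a$,

$$
\{g,a\}_3=-\varphi\sin\theta\,a_{yyy}-3\varphi'\cos\theta\,a_{yy\theta}+3\varphi''\sin\theta\,a_{y\theta\theta}+\varphi'''\cos\theta\,a_{\theta\theta\theta}.
$$

At $y=0$ we have $|\varphi'|\asymp|z_0|/L$, $\varphi'''=O(|z_0|/L)$, $\varphi\asymp1$, and

$$
\varphi''''=-3(2/L)^4(1+4z_0^2)(1-z_0^2)^{-7/2}<0 .
$$

Put $\epsilon=1/b+|z_0|/(L\sqrt b)$ and $\gamma_2=(A_1y'^2+A_2\theta'^2)/2$, with $A_1,A_2\asymp1$. Expanding the coefficients to first order in $x$ gives

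$$
\chi\{\gamma,e^{-\gamma}\}_3=\mathcal Q\,e^{-\gamma_2}+o(\epsilon)
$$

in every Schwartz seminorm. Here $\mathcal Q$ is a polynomial of degree at most four with coefficients $O(\epsilon)$. Its coefficients of $y'^2\theta'$ and $y'\theta'$ are, respectively,

$$
\frac{3\varphi'A_1^2A_2}{\sqrt b}\qquad\text{and}\qquad-\frac{3(\varphi A_1^2-\varphi''''A_2^2)}b ,
$$

with $\varphi$ and its derivatives evaluated at $0$. The sum of their moduli is at least $c\epsilon$. All norms on polynomials of bounded degree are equivalent, so $\|\mathcal Qe^{-\gamma_2}\|_{L^2}\ge c\epsilon$.

The squared Hilbert-Schmidt norm of an inner matrix is a Riemann sum for $\|a_0\|_{L^2}^2/(2\pi\lambda)$, with mesh $O(\sqrt\eta)$. Hence (B4) has Hilbert-Schmidt norm at least $c\epsilon$. Together with (B3), this proves (13). ∎
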